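# Probing the Higgs Portal Dark QCD Cascade with Rare Dimuon Decays at the LHC

Claude

*Autonomous unpublished manuscript*

**Abstract.** A QCD-like dark sector with a singlet mediator of a few tens of GeV allows the Higgs boson to decay to four GeV-scale dark mesons. For prompt dark mesons of $4$ and $6$ GeV, a machine learning analysis of boosted $Wh$ events has projected bounds of at best $6.25\%$ and $5.28\%$ on the branching ratio of this cascade. In this paper, we use the rare dimuon decay of the dark mesons, which gives access to gluon fusion production. We derive analytic lower bounds on the Born-level acceptance for one and two isolated dimuons. The isolation loss caused by the other dark mesons is bounded without a hadronization model. Efficiencies and backgrounds are extrapolated from published LHC results. For the same benchmark points and test statistic, the projected bounds at the 14 TeV LHC with $\mathcal L=3000\ {\rm fb}^{-1}$ become $0.06\%$ and $2.1\%$, stronger by factors of about $100$ and $2.5$.

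## I. INTRODUCTION

Dark matter may belong to a sector with its own confining gauge interaction [1,2]. If this dark QCD sector is neutral under the Standard Model (SM) gauge group, the Higgs portal is one of the few renormalizable ways to reach it. Exotic Higgs decays are then a natural place to look for dark hadrons [3,4].

Lu, Lv, Shen, Wu and Zhang [5] studied the case in which a singlet-like scalar $h'_2$ lies between the SM-like Higgs boson $h'_1$ and the lightest dark meson $\eta_d$. This spectrum opens the cascade

$$h'_1\to h'_2h'_2\to4\eta_d . \tag{1}$$

For $M_{\eta_d}=4$ and $6$ GeV, the mesons decay mostly to $c\bar c$ and $\tau^+\tau^-$. By applying a convolutional neural network (CNN) to the fat-jet in boosted $Wh'_1$ events, those authors projected bounds on $\mathcal B\equiv Br(h'_1\to h'_2h'_2)$ of $6.25\%$–$12.35\%$ and $5.28\%$–$9.46\%$ at the high-luminosity LHC (HL-LHC).

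We know of no stronger direct projection for these benchmark points. The later study in Ref. [6] concerns 3 GeV mesons with proper decay lengths of at least 1 mm. Higgs coupling fits give indirect bounds of $12\%$ and $16\%$ on undetected decays [7], with updated fits in Ref. [8]. The indirect bound is projected to reach about $2.5\%$ at the HL-LHC [9].

This study uses the decay $\eta_d\to\mu^+\mu^-$, whose rate is fixed by the same mixing as the dominant modes. Trading branching ratio for a narrow dimuon peak is a known strategy for two-body Higgs decays [10,11], and it is pursued experimentally [12]. The closest earlier work on the topology of Eq. (1) is Ref. [13], which considered muon-jets from scalars of about 1 GeV, where the dimuon mode is a leading one. Displaced dimuons from dark showers were studied in Ref. [14], and inclusive searches for dimuons with large transverse momentum were advocated in Ref. [15]. ATLAS and CMS have searched for one or two prompt light dimuons [16–19], without interpreting the results in this model.

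Above the $\tau^+\tau^-$ and charm thresholds, the dimuon mode is rare, the muons are soft, and every dimuon has a second dark meson nearby that can spoil its isolation. Since all particles in Eq. (1) are scalars, these effects can be controlled analytically. We use no event simulation. The signal acceptances are derived under stated assumptions, while the detector efficiencies and backgrounds are estimates based on published results. Our limits are therefore projections, as are those of Ref. [5].

The model is reviewed in Sec. II. The selections, acceptances and backgrounds are obtained in Sec. III, and the resulting sensitivity is discussed in Sec. IV. We conclude in Sec. V. The appendices contain the isolation bound and a comparison with a CMS acceptance.

## II. MODEL AND CONSTRAINTS

The model of Ref. [5] contains a scalar dark quark charged under $SU(3)_d$ and a real singlet scalar. After confinement, the lightest scalar meson mixes with the Higgs boson. Denoting this mixing by $\sin\Psi$, its leptonic widths are

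$$\Gamma(\eta_d\to l^+l^-)=\sin^2\Psi\,\frac{m_l^2M_{\eta_d}}{8\pi v^2}\,\beta_l^3,\qquad \beta_l=\sqrt{1-4m_l^2/M_{\eta_d}^2}. \tag{2}$$

The mixing cancels in the ratio

$$\frac{\Gamma(\eta_d\to\mu^+\mu^-)}{\Gamma(\eta_d\to\tau^+\tau^-)}=\frac{m_\mu^2\beta_\mu^3}{m_\tau^2\beta_\tau^3}, \tag{3}$$

which equals $0.0364$ at 4 GeV and $0.00675$ at 6 GeV. Adding this mode to the three listed in Ref. [5] and renormalizing gives $B_\mu\equiv Br(\eta_d\to\mu^+\mu^-)$ in Table I. From now on, we write $M=M_{h'_2}$ and $m=M_{\eta_d}$.

| | $M$ (GeV) | $m$ (GeV) | $Br(c\bar c)$ | $Br(\tau^+\tau^-)$ | $Br(gg)$ | $B_\mu$ |
|---|---|---|---|---|---|---|
| BP1 | 20 | 4 | 36.44% | 46.93% | 16.74% | 1.68% |
| BP2 | 30 | 6 | 56.88% | 40.08% | 3.03% | 0.270% |

*TABLE I. The benchmark points of Ref. [5] and the dimuon branching ratios implied by Eq. (3).*

Following Ref. [5], we take $Br(h'_2\to\eta_d\eta_d)=1$ and a Higgs–singlet mixing $\sin\theta'=0.1$, and we treat $\eta_d$ as prompt. That reference finds $\sin\Psi=10^{-3}$ compatible with the LEP, $\Upsilon$ and $B$ decay constraints. This value gives proper decay lengths of $0.12$ mm for BP1 and $0.012$ mm for BP2.

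We include only gluon fusion, whose SM cross section at 14 TeV is $54.7$ pb [20]. After multiplying by $\cos^2\theta'$, there are $N_h=1.62\times10^8$ Higgs bosons in $3000\ {\rm fb}^{-1}$.

## III. FRAMEWORK OF THE DIMUON ANALYSIS

### A. Pre-selection

A dimuon is an opposite-sign muon pair with a common vertex. We require $P_T>p_0$ for each muon and $P_T>q_0$ for the pair. Two selections are considered.

- **Method-1 (two dimuons).** We set $p_0=4$ GeV and $q_0=15$ GeV. Both dimuons have rapidity $|y|<2$ and mass within $2\%$ of $m$. They come from the same collision and are separated by $\Delta R>0.4$. Additional muons are allowed.
- **Method-2 (one dimuon).** We use the high-$P_T$ selection of the CMS search [18], with $p_0=5$ GeV, $q_0=20$ GeV and $|\eta_\mu|<1.9$. That search excludes masses between 2.6 and 4.2 GeV, so we apply it only to BP2.

CMS already operates a trigger for dimuons below 8.5 GeV with muon thresholds of 4 and 3 GeV [21]. We assume that an equivalent trigger is kept at the HL-LHC.

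For isolation we follow Ref. [17]. The scalar $P_T$ sum of tracks within $R=0.4$ of a dimuon must be below $I_0=2.3$ GeV. We center the cone on the rapidity and azimuth of the dimuon and omit the selected muons from the sum. Ref. [18] includes isolation in a multivariate muon identification, and we model the additional loss in Method-2 with the same cone.

The acceptance bounds rest on three assumptions.

1. The Higgs boson has Born kinematics, with no transverse momentum, and all widths are narrow. Its rapidity density is even and non-increasing in $|y_h|$, with at least $90\%$ of events in $|y_h|<2.5$. The SM prediction for this fraction is $91\%$ at 13 TeV [20,22], and the available rapidity range grows by less than $2\%$ at 14 TeV.
2. Final-state particles are massless. In non-dimuon decays of $\eta_d$, charged particles carry on average at most $2/3$ of the energy. This is the isospin value for pions, and neutrinos lower it.
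3. The rest of the collision contributes independently to each cone. The cumulative distribution $F$ of this contribution satisfies $F(u)\ge(u/I_0)F(I_0)$ for $0\le u\le I_0$. This holds for any non-increasing density, with or without a peak at zero.

The first assumption is compared with a CMS generator-level result in Appendix B.

### B. Kinematics of the cascade

**Momentum thresholds.** Let $c$ be the absolute cosine of the mediator polar angle in the Higgs rest frame. It is uniform on $[0,1]$. The mediators have transverse momentum $P$, transverse mass $M_T$ and rapidities $\pm Y$, where

$$P=p_*\sqrt{1-c^2},\quad M_T=\sqrt{P^2+M^2},\quad \tanh Y=\frac{2p_*c}{M_{h'_1}},\quad p_*^2=\frac{M_{h'_1}^2}{4}-M^2, \tag{4}$$

and $M_{h'_1}=125$ GeV.

Boost along the beam until one mediator has zero rapidity. Let $\chi$ and $\psi$ be its rest-frame decay angles about its direction of flight, and let $k^2=M^2/4-m^2$. The momentum components of one meson along the mediator and along the beam are

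$$q=\frac{P+L\cos\chi}{2},\qquad p_z=k\sin\chi\sin\psi,\qquad L=\frac{2kM_T}{M}. \tag{5}$$

The other meson, which we call its partner, has components $P-q$ and $-p_z$. The decay is isotropic, so $q$ is uniform between $q_\pm=(P\pm L)/2$. The meson transverse momentum satisfies $q\le p_T\le q_+$.

The same argument applies to $\eta_d\to\mu^+\mu^-$, with decay angles $\chi'$ and $\psi'$. Along the transverse direction of the meson, the muons have momenta $(p_T\pm m_T\cos\chi')/2$, where $m_T^2=p_T^2+m^2$. Both components exceed $p_0$ with probability

$$a(p_T)=\frac{p_T-2p_0}{\sqrt{p_T^2+m^2}}. \tag{6}$$

Since $a$ is increasing, $a(p_T)\ge a(q)$. A given dimuon therefore passes the momentum cuts with probability at least

$$g=\frac1L\int_{q_0}^{q_+}a(q)\,dq=\frac1L\Big[\sqrt{q^2+m^2}-2p_0\,{\rm arsinh}\frac qm\Big]_{q_0}^{q_+}. \tag{7}$$

Two dimuons from opposite mediators pass with probability at least $g^2$.

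For two dimuons from the same mediator, we integrate $a(q)a(P-q)/L$ from $q_0$ to $q_1=P-q_0$. The product $(1+m^2/q^2)(1+m^2/(P-q)^2)$ is log-convex and symmetric, so it is largest at the endpoints. Replacing it by its endpoint value gives the lower bound

$$g_s=\frac{P-2q_0-4p_0(1-2p_0/P)\ln(q_1/q_0)}{L\sqrt{(1+m^2/q_0^2)(1+m^2/q_1^2)}}. \tag{8}$$

**Rapidity.** The rapidity $\delta$ of a meson relative to its mediator obeys $\sinh\delta=p_z/m_T$. It is odd in $\psi$, so its mean vanishes. For $q>q_0$,

$$|\delta|\le{\rm arsinh}\frac{k}{\sqrt{q_0^2+m^2}},\qquad \delta^2\le\frac{k^2\sin^2\psi}{q^2}. \tag{9}$$

The weight $a(q)$ increases while $q^{-2}$ decreases. By Chebyshev's integral inequality, the weighted mean of $q^{-2}$ is at most its unweighted mean $1/(q_0q_+)$.

For the same-mediator case, the weight $a(q)a(P-q)$ is symmetric and log-concave, so it increases towards $q=P/2$. The function $q^{-2}+(P-q)^{-2}$ decreases towards that point, and the same inequality applies. In the two cases we obtain

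$$\langle\delta^2\rangle\le D=\frac{k^2}{2q_0q_+},\qquad \langle\delta^2\rangle\le D_s=\frac{k^2}{2q_0q_1}. \tag{10}$$

We next average over $y_h$. By assumption 1, $G(x)={\rm Prob}(0<y_h<x)$ is concave and $G(2.5)\ge0.45$. Hence $G(x)\ge f_0\min(x,2.5)$ with $f_0=0.18$.

Take two Higgs-frame rapidities $u_1\le u_2$ with $|u_i|\le y_0<2.5$. Both laboratory rapidities lie within $\pm y_0$ with probability $G(y_0+u_1)+G(y_0-u_2)$. At most one of the two arguments exceeds $2.5$. Its excess is at most $|\bar u|-d$, where $d=2.5-y_0$ and $\bar u$ is any point of $[u_1,u_2]$. Using $|\bar u|-d\le\bar u^2/(4d)$, we find

$${\rm Prob}\ge f_0\Big[2y_0-|u_1-u_2|-\frac{\bar u^2}{4(2.5-y_0)}\Big]. \tag{11}$$

**Isolation.** Let $X_i$ be the track $P_T$ that the non-dimuon mesons deposit in cone $i$. The loss due to the rest of the collision is already part of the experimental efficiency. By assumption 3, the additional survival factor is

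$$\prod_i\frac{F(I_0-X_i)}{F(I_0)}\ge\prod_i\max\Big(0,1-\frac{X_i}{I_0}\Big)\ge1-\sum_i\frac{X_i}{I_0}. \tag{12}$$

Only the mean of $X_i$ is needed, and the mean energy flow of a scalar decay is fixed by rotational invariance. Appendix A shows that, for every selected configuration, the partner meson contributes to $\langle X_i\rangle/I_0$ at most

$$\lambda=0.195\ \ ({\rm BP1}),\qquad \lambda=0.041\ \ ({\rm BP2}). \tag{13}$$

The opposite mediator, averaged over its decays, contributes at most

$$\lambda'=\frac{0.671\,M}{(3I_0/2)\,s_0^3},\qquad s_0=\frac{M_T\cos R+P\cos\phi_0}{M\sin R},\qquad \tan\phi_0=\frac{k}{15\ {\rm GeV}}. \tag{14}$$

### C. Method-1: Two dimuons

We keep only $c\le0.8$. Equation (9) then puts both dimuons within $|y|<1.65$ in the Higgs frame. Equation (11) applies with $y_0=2$, and its bracket lies between 0 and 4. The separation cut is automatically satisfied, as shown in Appendix A.

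For opposite mediators, $u_1-u_2=\pm(2Y+\delta_1-\delta_2)$ with independent $\delta_i$, and we choose $\bar u=(\delta_1+\delta_2)/2$. For the same mediator, the $\delta_i$ have opposite signs, so we can take $\bar u$ to be the mediator rapidity. Using $\langle|x|\rangle\le\langle x^2\rangle^{1/2}$ and Eq. (10), the mean bracket in the two cases is at least

$$\ell_o=4-\sqrt{4Y^2+2D}-\frac D4,\qquad \ell_s=4-2\sqrt{D_s}-\frac{Y^2}{2}. \tag{15}$$

We now include Eq. (12). For opposite mediators, the two partners give the factor $1-2\lambda$. The leakage from the opposite mediator is correlated with the selection of that mediator's own dimuon. In this term we bound the weight of that dimuon by 1 and the rapidity bracket by 4, which costs at most $4\lambda'g$ per cone. For the same mediator, only the opposite side contributes, and the factor is $1-2\lambda'$.

Four of the six meson pairs come from opposite mediators and two from the same one. The acceptance summed over pairs thus satisfies

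$$A_4\ge f_0\int_0^{0.8}J_4\,dc,\qquad J_4=4\big[(1-2\lambda)g^2\ell_o-8\lambda'g\big]+2(1-2\lambda')g_s\ell_s . \tag{16}$$

Counting only events with exactly two dimuon decays, the yield is

$$N_S=N_h\,\mathcal B\,B_\mu^2(1-B_\mu)^2A_4\,\varepsilon_4 . \tag{17}$$

For the efficiency we use the ratio of full efficiency to generator acceptance in the CMS four-muon search. It was $\varepsilon_0=0.403$ in 2017, compared with $0.418$ in 2018 and about $0.6$ in 2016 [16,17]. It includes the trigger, identification, vertex and isolation requirements. With a mass resolution of $1\%$, our two mass windows give $\varepsilon_4=0.403\times0.954^2=0.367$.

The CMS value refers to muons with $P_T>8$ GeV and $|\eta|<2.4$. Our muons have $P_T>4$ GeV and $|\eta|<2+{\rm arsinh}(m/2p_0)<2.7$. We assume that the upgraded detectors reach this efficiency and resolution in the larger region.

**Background estimate.** The irreducible background is a pair of virtual photons. Up to corrections of order $m^2/p_T^2$, a photon is replaced by a dimuon with mass in $[m_1,m_2]$ with probability [23]

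$$w=\frac{2\alpha}{3\pi}\ln\frac{m_2}{m_1},\qquad \alpha\simeq\frac1{133}. \tag{18}$$

ATLAS measured an isolated diphoton cross section of $44.0$ pb at 7 TeV, with thresholds of 25 and 22 GeV. With thresholds of 40 and 30 GeV, it measured $16.8$ pb at 8 TeV and $31.4$ pb at 13 TeV [24]. In terms of the mean threshold, all three values are reproduced within $10\%$ by

$$\sigma_{\gamma\gamma}(p_T>q_0)\simeq44\ {\rm pb}\,\Big(\frac{\sqrt s}{7\ {\rm TeV}}\Big)^{1.29}\Big(\frac{23.5\ {\rm GeV}}{q_0}\Big)^3 . \tag{19}$$

Averaging the muon acceptance $(1-2p_0/p_T)^2$ over this spectrum gives

$$N_B^{\rm irr}\simeq\mathcal L\,\varepsilon_0\,w^2\,\sigma_{\gamma\gamma}\Big(1-\frac{3p_0}{q_0}+\frac{12p_0^2}{5q_0^2}\Big). \tag{20}$$

For Method-1, $w=6.4\times10^{-5}$ and $\sigma_{\gamma\gamma}=414$ pb, so $N_B^{\rm irr}\simeq0.76$.

The 2017 CMS sample [17] tests this estimate and the size of the reducible backgrounds. Its selection corresponds to $p_0=8$ GeV and $q_0\simeq21$ GeV, with $41.5\ {\rm fb}^{-1}$ at 13 TeV. For both masses between 3.24 and 9 GeV, Eq. (20) predicts $1.25$ events. CMS observed two events in the control region and none in the signal region. The $95\%$ Poisson upper limit is $6.3$ events, five times the prediction.

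We apply this factor of five and adopt $N_B=4$ as our baseline. This is an estimate and not a bound, since heavy-flavor backgrounds may grow faster at lower thresholds. They also depend on the trigger and vertex requirements: the 2018 selection, designed to retain displaced muons, had 66 control-region events in the same mass range. We therefore vary $N_B$ widely in Sec. IV.

### D. Method-2: One dimuon

We keep $c\le0.69$, for which $Y\le0.702$ at BP2. Equation (9) gives $|\delta|\le0.619$, and each muon lies within ${\rm arsinh}(m/2p_0)=0.569$ of the dimuon rapidity. These add up to less than $1.9$. We can thus apply Eq. (11) to the two muons, with $y_0=1.9$ and $\bar u$ equal to the dimuon rapidity.

In the frame where the dimuon has zero rapidity, the muons have opposite longitudinal momenta of size at most $(m/2)|\sin\psi'|$. Their transverse momenta are at least $p_T(1\pm x)/2$, where $x=m_T\cos\chi'/p_T$. It follows that

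$$|\Delta\eta|\le\frac{2m|\sin\psi'|}{p_T(1-x^2)} . \tag{21}$$

For the decays counted in Eq. (6), $x$ is uniform on $|x|<x_0=1-2p_0/p_T\le0.822$. The mean of Eq. (21) is then $4m\,{\rm artanh}(x_0)/(\pi p_Tx_0)\le1.81\,m/q$. Using $\langle q^{-1}\rangle\le(q_0q_+)^{-1/2}$ and summing over the four mesons, we obtain

$$A_2\ge f_0\int_0^{0.69}J_2\,dc,\qquad J_2=4(1-\lambda-\lambda')\,g\,\ell_2,\qquad \ell_2=3.8-\frac{1.81\,m}{\sqrt{q_0q_+}}-\frac{Y^2+D}{2.4}. \tag{22}$$

Here $g$ and $D$ are evaluated with the Method-2 thresholds. Events with exactly one dimuon decay have the fiducial cross section

$$\sigma_{\rm fid}=(N_h/\mathcal L)\,\mathcal B\,B_\mu(1-B_\mu)^3A_2 . \tag{23}$$

This method needs no background model. With $96.6\ {\rm fb}^{-1}$, CMS reports a $95\%$ confidence level limit of about $0.024$ pb on $\sigma_{\rm fid}$ for masses between 4.2 and 7.9 GeV [18]. We take this value at 6 GeV and assume statistical scaling. We allow $10\%$ more background at 14 TeV and no detector improvement, which gives

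$$\sigma_{95}=0.024\ {\rm pb}\times\sqrt{1.1\times96.6/3000}=4.5\ {\rm fb}. \tag{24}$$

## IV. NUMERICAL RESULTS AND DISCUSSIONS

Tables II and III list the ingredients of Eqs. (16) and (22).

| | $c$ | $P$ | $q_+$ | $Y$ | $g$ | $g_s$ | $\ell_o$ | $\ell_s$ | $10^3\lambda'$ | $J_4$ |
|---|---|---|---|---|---|---|---|---|---|---|
| BP1 | 0 | 59.21 | 58.25 | 0 | 0.561 | 0.239 | 3.68 | 3.50 | 1.5 | 4.47 |
| | 0.2 | 58.02 | 57.13 | 0.192 | 0.554 | 0.231 | 3.49 | 3.47 | 1.5 | 4.19 |
| | 0.4 | 54.27 | 53.64 | 0.399 | 0.532 | 0.202 | 3.13 | 3.39 | 1.9 | 3.49 |
| | 0.6 | 47.37 | 47.25 | 0.645 | 0.485 | 0.145 | 2.65 | 3.20 | 2.7 | 2.40 |
| | 0.8 | 35.53 | 36.45 | 0.991 | 0.379 | 0.042 | 1.96 | 2.77 | 5.9 | 0.84 |
| BP2 | 0 | 54.83 | 56.06 | 0 | 0.523 | 0.184 | 3.50 | 3.20 | 9.9 | 4.50 |
| | 0.2 | 53.72 | 55.06 | 0.177 | 0.516 | 0.176 | 3.38 | 3.18 | 10.4 | 4.22 |
| | 0.4 | 50.25 | 51.95 | 0.366 | 0.494 | 0.149 | 3.09 | 3.09 | 12.4 | 3.47 |
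| | 0.6 | 43.86 | 46.28 | 0.585 | 0.447 | 0.099 | 2.68 | 2.89 | 17.3 | 2.28 |
| | 0.8 | 32.90 | 36.85 | 0.871 | 0.349 | 0.016 | 2.12 | 2.43 | 33.5 | 0.65 |

*TABLE II. The ingredients of Eq. (16). Momenta are in GeV.*

| $c$ | 0 | 0.2 | 0.4 | 0.6 | 0.69 |
|---|---|---|---|---|---|
| $g$ | 0.443 | 0.436 | 0.411 | 0.361 | 0.324 |
| $\ell_2$ | 3.44 | 3.42 | 3.37 | 3.26 | 3.18 |
| $J_2$ | 5.79 | 5.66 | 5.24 | 4.43 | 3.86 |

*TABLE III. The ingredients of Eq. (22) for BP2.*

The tabulated integrands are concave, so we use the trapezoidal rule, which errs on the low side. It gives $\int J_4\,dc=2.547$ for BP1 and $2.508$ for BP2, about $1\%$ below Simpson's rule, and $\int J_2\,dc=3.575$. Hence

$$A_4\ge0.458\ ({\rm BP1}),\qquad A_4\ge0.451\ ({\rm BP2}),\qquad A_2\ge0.643\ ({\rm BP2}). \tag{25}$$

With these lower values, the signal rates are

$$N_S=7.4\times10^3\,\mathcal B\ ({\rm BP1}),\qquad N_S=194\,\mathcal B\ ({\rm BP2}),\qquad \sigma_{\rm fid}=93\,\mathcal B\ {\rm fb}\ ({\rm BP2}). \tag{26}$$

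For a direct comparison, we use the criterion $Z=1.96$ of Ref. [5], with [25]

$$Z_1^2=2\Big[(N_S+N_B)\ln\Big(1+\frac{N_S}{N_B}\Big)-N_S\Big] \tag{27}$$

for Method-1. For Method-2, $Z_2=1.96\,\sigma_{\rm fid}/\sigma_{95}$, which alone gives $\mathcal B<4.8\%$. The two signal samples are disjoint, and we combine them through $Z^2=Z_1^2+Z_2^2$. The results are shown in Table IV.

| $N_B$ | $N_S$ at $Z_1=1.96$ | BP1, Method-1 | BP2, Method-1 | BP2, combined |
|---|---|---|---|---|
| 2 | 3.36 | 0.045% | 1.7% | 1.6% |
| **4 (baseline)** | **4.52** | **0.061%** | **2.3%** | **2.1%** |
| 6 | 5.41 | 0.073% | 2.8% | 2.4% |
| 20 | 9.39 | 0.13% | 4.8% | 3.4% |
| 100 | 20.2 | 0.27% | 10% | 4.4% |
| CNN analysis [5] | | 6.25%–12.35% | | 5.28%–9.46% |

*TABLE IV. Projected $95\%$ confidence level bounds on $Br(h'_1\to h'_2h'_2)$ for one experiment at 14 TeV with $\mathcal L=3000\ {\rm fb}^{-1}$.*

For BP1, the baseline bound is about 100 times stronger than the best CNN value and 40 times stronger than the projected indirect bound. This gain does not depend on an accurate background estimate, since the bound stays below $6.25\%$ for $N_B$ up to $5\times10^4$. A branching ratio of $6.25\%$ would give three selected events in only about $20\ {\rm fb}^{-1}$.

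For BP2, the smaller $B_\mu$ limits the gain over the CNN analysis to a factor of $2.5$. Method-2 keeps the combined bound at or below $4.8\%$ for any four-muon background. The baseline is also slightly below the projected indirect bound of $2.5\%$, but this margin is within the uncertainty of our inputs. Unlike a coupling fit, the dimuon search would identify the new particle and measure its mass.

Equation (27) is somewhat optimistic for small event numbers. With $N_B=4$ and four observed events, the exact Poisson $CL_s$ limit is $5.9$ signal events. The Method-1 bounds then become $0.08\%$ and $3.0\%$. A $10\%$ background uncertainty is negligible in comparison with the Poisson fluctuation of four events.

The Method-1 bound scales as $1/(\varepsilon_4B_\mu^2)$ and the Method-2 bound as $1/B_\mu$. The hadronic width of a light scalar is uncertain near the charm threshold [26], and we have kept the values of Ref. [5]. Our baseline bounds remain stronger than the CNN values if $B_\mu$ is reduced by up to a factor of 10 for BP1, or $1.7$ for BP2.

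Our analysis does not apply to the idealized case $Br(\eta_d\to c\bar c)=100\%$ in Ref. [5]. We also do not improve its bound on Higgs decays to dark showers, where the meson spectrum depends on dark hadronization.

## V. CONCLUSION

We have studied the cascade $h'_1\to h'_2h'_2\to4\eta_d$ through the rare decay $\eta_d\to\mu^+\mu^-$. The muons allow gluon fusion events to be recorded, and their narrow mass peaks suppress the background. These advantages outweigh the small branching ratio.

Because the cascade contains only scalars, its Born-level acceptance can be bounded from below by one-dimensional integrals that include the isolation loss. With efficiencies and backgrounds extrapolated from LHC results, we project $Br(h'_1\to h'_2h'_2)<0.06\%$ for $(M_{h'_2},M_{\eta_d})=(20,4)$ GeV and $2.1\%$ for $(30,6)$ GeV. The best previous direct projections were $6.25\%$ and $5.28\%$. The soft-muon efficiency and the reducible four-muon background remain to be established by the experiments.

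## APPENDIX A: ENERGY FLOW INTO THE ISOLATION CONE

We work in the frame where the dimuon has zero rapidity and direction $\hat n$. The metric on the sphere of directions is $(dy^2+d\phi^2)/\cosh^2y$, so the angle to $\hat n$ never exceeds $\Delta R$. Since $P_T\le E$ for each particle, it suffices to bound the energy inside a circular cone of half-angle $R$.

Consider a scalar of mass $\mu$ and four-velocity $u$, with energy $E'$ and momentum $p_\parallel$ along $\hat n$. In its rest frame, the mean energy per solid angle is $\mu/4\pi$ for any decay dynamics. This is the familiar energy one-point function of a scalar source [27].

A massless momentum $r$ lies in the cone when $V\cdot r\le0$, where $V=(\cos R,\hat n)/\sin R$ and $V^2=-1$. We decompose $V=su+\sqrt{1+s^2}\,e$, with $e\cdot u=0$ and $e^2=-1$, and define

$$s=V\cdot u=\frac{E'\cos R-p_\parallel}{\mu\sin R},\qquad t=\frac{s}{\sqrt{1+s^2}}. \tag{A1}$$

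In the rest frame, the cone becomes the cap $\cos\theta\ge t$ about $e$. The mean four-momentum in this cap is $\mu[(1-t)u/2+(1-t^2)e/4]$. Eliminating $e$ and taking the time component gives the mean energy in the cone,

$$K=\frac{E'}{4}(1-t)^2(2+t)+\frac{\mu\cot R}{4(1+s^2)^{3/2}} . \tag{A2}$$

For a scalar at rest, this reduces to $\mu(1-\cos R)/2$, as it should. By assumption 2, the contribution to $\langle X_i\rangle/I_0$ is at most $2K/(3I_0)$.

**The partner meson.** Here $\mu=m$. The mediator mass and momentum conservation imply

$$m_TE'-p_Tp_\parallel=\frac{M^2}{2}-m^2,\qquad p_\parallel\le p_*-p_T . \tag{A3}$$

At fixed $p_T$, increasing $p_\parallel$ increases $E'$ and decreases $s$. For $s>0$, both changes increase $K$. On the boundary $p_\parallel=p_*-p_T$, one has $s>1.6$ for both benchmark points, so $K$ is largest there.

This leaves an explicit function of $p_T$, which is given in Table V. Its maximum is $0.66$ GeV near $p_T=39$ GeV for BP1, and $0.13$ GeV near $p_T=54$ GeV for BP2. We round these up to $0.67$ and $0.14$ GeV to obtain Eq. (13).

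| $p_T$ (GeV) | 15 | 30 | 35 | 40 | 45 | 50 | 55 |
|---|---|---|---|---|---|---|---|
| BP1 | 0.08 | 0.52 | 0.63 | 0.66 | 0.60 | 0.49 | 0.38 |
| BP2 | 0.01 | 0.06 | 0.08 | 0.10 | 0.12 | 0.13 | 0.13 |

*TABLE V. The largest mean energy $K$, in GeV, that the partner meson sends into the cone.*

**The opposite mediator.** We apply Eq. (A2) to all its decay products, with $\mu=M$. Since $q\ge15$ GeV, the azimuth of the dimuon differs from that of its own mediator by at most $\phi_0$. Thus $p_\parallel\le-P\cos\phi_0$ and $E'\ge M_T$, which gives $s\ge s_0$. Since $p_\parallel\le0$, we also have $E'\le sM\tan R$. With $1-t\le1/(2s^2)$ and $t\le1$, we find

$$K\le\frac{M}{s_0^3}\Big(\frac{3\tan R}{16}+\frac{\cot R}{4}\Big)\le\frac{0.671\,M}{s_0^3}, \tag{A4}$$

which yields Eq. (14).

**Separation of the two dimuons.** Dimuons from opposite mediators have $\Delta\phi\ge\pi-2\phi_0>R$. For the same mediator, $m_{T1}+m_{T2}\le M_T\le62.5$ GeV and $p_{T1},p_{T2}\ge15$ GeV. If $\Delta R\le R$, the product of their four-momenta would satisfy

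$$p_1\cdot p_2\le\frac{m^2}{2}\Big(\frac{p_{T1}}{p_{T2}}+\frac{p_{T2}}{p_{T1}}\Big)+m_{T1}m_{T2}(\cosh R-1)\le1.75\,m^2+80\ {\rm GeV}^2 . \tag{A5}$$

This contradicts $p_1\cdot p_2=M^2/2-m^2=11.5\,m^2$ at both benchmark points.

## APPENDIX B: COMPARISON WITH A CMS ACCEPTANCE

For $h\to aa\to4\mu$ with $m_h=125$ GeV and $m_a=1$ GeV, CMS reports a generator-level acceptance of $23.59\%$ [16]. This value includes the Higgs transverse momentum generated by the parton shower. The cuts are $P_T>8$ GeV and $|\eta|<2.4$ for all muons, with one muon having $P_T>17$ GeV and $|\eta|<0.9$.

We estimate the same quantity with Born kinematics, the constant rapidity density $f_0$, collinear muons and $c\le0.8$. In this range $P>34$ GeV, so the 17 GeV requirement holds automatically. The acceptance is

$$f_0\int_0^{0.8}dc\;2\big[\min(Y+0.9,\,2.4-Y)-\max(0,\,Y-0.9)\big]\Big(\frac{1-16\ {\rm GeV}/P}{\beta_\mu}\Big)^2 . \tag{B1}$$

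At $c=0$, $0.2$, $0.4$, $0.6$, $0.635$, $0.716$ and $0.8$, the integrand equals $1.04$, $1.26$, $1.44$, $1.54$, $1.54$, $1.26$ and $0.76$. The integral is $1.05$, and the acceptance is $19\%$. Our treatment of Higgs production therefore falls about one fifth below the CMS value in this case. This supports assumption 1, although it does not prove that recoil corrections to the cascade are favorable.
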